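\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The noncommutative Hoffman-Rossi theorem]{An elementary proof of the noncommutative Hoffman-Rossi theorem, with applications to general von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short Hilbert space proof of the noncommutative Hoffman-Rossi theorem of Blecher and Labuschagne, which extends a weak* continuous $\D$-character to a normal conditional expectation. The proof uses no modular theory, noncommutative $L^p$-spaces or unbounded operators. A variant of it determines exactly which inclusions $\D\subset\M$ have this extension property. In particular a faithful normal conditional expectation onto $\D$ suffices, so the representing measures previously obtained from Haagerup's reduction theorem can be chosen normal.
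\end{abstract}

\maketitle

\section{Introduction}

A representing measure for a character of a function algebra is a probability measure whose integral reproduces the character. Hoffman and Rossi \cite{HR} showed that a weak* continuous character of a weak* closed unital subalgebra of $L^\infty(\mu)$ has a representing measure which is absolutely continuous with respect to $\mu$. In other words, the character extends to a normal state.

The noncommutative form of this problem comes from Arveson's work on analyticity \cite{Arv}. One is given a von Neumann algebra $\M$, a von Neumann subalgebra $\D$, and a weak* closed algebra $\A$ lying between them. Following \cite{BLv}, a \emph{$\D$-character} is a contractive homomorphism $\Phi:\A\to\D$ which fixes $\D$ pointwise. The part of an absolutely continuous representing measure is played by a normal conditional expectation $\M\to\D$ extending $\Phi$.

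Blecher, Flores and Zimmer \cite{BFZ} found such an extension for every weak* continuous $\Phi$ when $\D$ is atomic. The noncommutative Hoffman-Rossi theorem of Blecher and Labuschagne \cite[Theorems 6.3 and 6.5]{BL} provides one whenever $\D$ lies in the centralizer of a faithful normal state $\omega$ on $\M$. Section 7 of their paper treats weights and modular invariant subalgebras under additional hypotheses, and in its last two theorems the extension is not shown to be normal. Their introduction raises the question of whether a normal expectation onto $\D$ is all that is needed. We are not aware of any other proof of these results.

The argument in \cite{BL} first extends $\omega\circ\Phi$ to a normal state, then averages this state, and then passes to a conditional expectation. Most of the work goes into making the state agree with $\omega$ on $\D$. This requires inverting an unbounded density, proving that the inverse is integrable, and taking limits in Haagerup's $L^2$-space.

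Our proof rests on two observations. First, the normalization is unnecessary. A conditional expectation extends $\Phi$ as soon as it annihilates $\ker\Phi$, so it does not matter which faithful trace we obtain on $\D$. Second, the functional need not be averaged. If the classical argument of K\"onig and Sarason is run inside the relative commutant $\D'\cap\M$, the resulting functional already has $\D$ in its centralizer.

Section \ref{prelim} contains two short lemmas, and Section \ref{sigma} deduces the theorem of Blecher and Labuschagne from them. Section \ref{general}, which is not needed for that theorem, adapts the method to arbitrary inclusions. It shows that all weak* continuous $\D$-characters have normal representing measures if and only if the positive normal $\D$-bimodule maps $\M\to\D$ form a faithful family. This contains the three theorems of \cite[Section 7]{BL}, with normal extensions throughout. It also answers the question above: yes if the given expectation is faithful, and no in general otherwise. No result of \cite{BL} is used.

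The following notation is fixed throughout. The algebras $\D\subset\A\subset\M$ are as above and share their unit, and $\Phi:\A\to\D$ is a weak* continuous $\D$-character. We put
$$J=\ker\Phi,\qquad \N=\D'\cap\M,\qquad \Z=\D'\cap\D .$$
Then $J$ is a weak* closed ideal of $\A$, and $\A=\D+J$. A \emph{conditional expectation} is a positive unital $\D$-bimodule map $\M\to\D$. It extends $\Phi$ exactly when it vanishes on $J$. A functional $\psi$ on $\M$ is \emph{$\D$-central} if $\psi(dx)=\psi(xd)$ for all $d\in\D$ and $x\in\M$. Square brackets denote closed linear span. We write $H^{(\infty)}$ for the direct sum of countably many copies of a Hilbert space $H$, on which operators on $H$ act diagonally. We will use that $x\mapsto\mu(x^*x)$ is weak* lower semicontinuous for every positive normal functional $\mu$. Indeed it is the supremum of the functions $|\mu(y^*x)|^2$ with $\mu(y^*y)\le1$.

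\section{Preliminaries on vector functionals and conditional expectations}\label{prelim}

The first lemma is the K\"onig-Sarason argument, in the form given in \cite[Remark 2.3]{BFZ}, applied to $\A\cap\N$.

\begin{lemma}\label{KS}
Let $\N$ act faithfully and normally on a Hilbert space $L$, and suppose that some normal state $\varphi$ on $\D$ is faithful on $\Z$. Then there is $\zeta\in L^{(\infty)}$ such that the functional $\langle\,\cdot\,\zeta,\zeta\rangle$ vanishes on $J\cap\N$ and is faithful on $\Z$.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, the restriction of $\varphi\circ\Phi$ to $\A\cap\N$ has a weak* continuous linear extension to $\N$. So there are $\xi,\eta\in L^{(\infty)}$ with
$$\varphi(\Phi(a))=\langle a\xi,\eta\rangle,\qquad a\in\A\cap\N .$$
The space $F=[(J\cap\N)\xi]$ is invariant under $\A\cap\N$ and orthogonal to $\eta$. Write $\xi=\xi_0+\zeta$ with $\xi_0\in F$ and $\zeta\perp F$. For $j\in J\cap\N$ we have $j\zeta=j\xi-j\xi_0\in F$, so $\langle j\zeta,\zeta\rangle=0$. If $z\in\Z$ and $z\zeta=0$, then $\varphi(z^*z)=\langle z^*z\xi_0,\eta\rangle=0$, so $z=0$.
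\end{proof}

The second lemma is the classical construction of a conditional expectation from a trace (see \cite{Um}). It uses the bounded Radon-Nikodym theorem: if $\tau$ is a normal finite trace on $\D$ and $0\le\mu\le C\tau$, then $\mu=\tau(h\,\cdot)$ for some $h\in\D_+$ (a special case of \cite[Theorem 1.24.3]{Sakai}).

\begin{lemma}\label{CE}
Let $\psi$ be a $\D$-central positive normal functional on $\M$ which is faithful on $\Z$. Then $\psi$ is faithful on $\D$, and there is a normal conditional expectation $\Psi:\M\to\D$ with $\psi\circ\Psi=\psi$.
\end{lemma}

\begin{proof}
The restriction of $\psi$ to $\D$ is a trace, so its support lies in $\Z$ and hence equals $1$. For $x\in\M_+$ and $d\in\D_+$, the number $\psi(xd)=\psi(d^{1/2}xd^{1/2})$ lies between $0$ and $\|x\|\psi(d)$. So for each $x\in\M$ there is a unique $\Psi(x)\in\D$, positive if $x$ is, with
$$\psi(\Psi(x)d)=\psi(xd),\qquad d\in\D .$$
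By uniqueness and $\D$-centrality, $\Psi$ is a unital $\D$-bimodule map. If $x_t\nearrow x$, then $\psi$ vanishes on the positive element $\Psi(x)-\sup_t\Psi(x_t)$ of $\D$. So $\Psi$ is normal.
\end{proof}

\section{The Hoffman-Rossi theorem in the sigma-finite case}\label{sigma}

The next statement is \cite[Theorem 6.5]{BL}. For tracial $\omega$ it is \cite[Theorem 6.3]{BL}.

\begin{theorem}\label{main}
Suppose that $\M$ has a $\D$-central faithful normal state $\omega$. Then every weak* continuous $\D$-character $\Phi:\A\to\D$ extends to a normal conditional expectation $\Psi:\M\to\D$. Moreover $\rho=\omega\circ\Psi$ is a normal state extending $\omega\circ\Phi$, and $\Psi$ is the only $\rho$-preserving conditional expectation onto $\D$.
\end{theorem}

\begin{proof}
Let $\M$ act on the GNS space of $\omega$, with cyclic and separating vector $\Omega$. Apply Lemma \ref{KS} to $L=[\N\Omega]$, and put $\psi(x)=\langle x\zeta,\zeta\rangle$ for all $x\in\M$. Then $\psi$ is a norm limit of finite sums of functionals $\omega(n^*\cdot n)$ with $n\in\N$. Each of these is $\D$-central, and therefore so is $\psi$.

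We claim that $\psi$ vanishes on all of $J$. Given $j\in J$, let $K$ be the weak* closed convex hull of $\{u^*ju: u\in\D\text{ unitary}\}$. Then $K\subset J$, and $\psi$ is constant on $K$. The function $x\mapsto\omega(x^*x)$ is strictly convex and weak* lower semicontinuous, so it has a unique minimizer $j_0$ on the weak* compact set $K$. Both this function and $K$ are invariant under conjugation by the unitaries of $\D$. Hence $j_0\in J\cap\N$, and $\psi(j)=\psi(j_0)=0$.

Let $\Psi$ be the expectation given by Lemma \ref{CE}. For $j\in J$ we have $\Psi(j)^*j\in J$, so
$$\psi(\Psi(j)^*\Psi(j))=\psi(\Psi(j)^*j)=0 .$$
Since $\psi$ is faithful on $\D$, we get $\Psi(j)=0$. Thus $\Psi$ extends $\Phi$.

It follows that $\rho$ is a normal state which extends $\omega\circ\Phi$ and is preserved by $\Psi$. Any $\rho$-preserving conditional expectation $\Psi'$ satisfies $\omega(d\Psi'(x))=\rho(dx)$ for $d\in\D$ and $x\in\M$, and this determines $\Psi'(x)$.
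\end{proof}

\begin{remark}
The use of a minimizer to find a point of $K\cap\N$ is standard; see \cite[Lemma 1.2]{Popa}. It also occurs in \cite[Lemma 3.4]{BL}, as the first step in building a normal expectation onto $\N$. Here only the single point $j_0$ is required.
\end{remark}

\section{Normal representing measures for arbitrary inclusions}\label{general}

Let $\E$ be the set of all positive normal $\D$-bimodule maps $\M\to\D$. Each of these maps $\N$ into $\Z$. We call $\E$ \emph{faithful} if $0$ is the only element of $\M_+$ annihilated by every $E\in\E$.

Without a $\D$-central state we average by a larger class of maps. Call $\theta:\M\to\M$ \emph{inner} if
$$\theta(x)=\sum_i v_i^*xv_i,\qquad\text{where } v_i\in\D\text{ and }\sum_i v_i^*v_i=1 .$$
The index set is arbitrary, and the sums converge weak*. Such a map is unital and completely positive, so it is contractive and $\theta(x)^*\theta(x)\le\theta(x^*x)$. It is also a $\Z$-module map, it commutes with every $E\in\E$, and it leaves $J$ invariant.

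\begin{lemma}\label{spread}
Let $q\in\D$ be a projection, with central support $z\in\Z$. Then some inner map $\theta$ satisfies $z\theta(d)=\theta(qdq)$ for all $d\in\D$. In particular $\theta(q)=z$.
\end{lemma}

\begin{proof}
Take a maximal family of nonzero partial isometries $v_i\in q\D$ with mutually orthogonal initial projections. These projections lie under $z$. If $r=z-\sum_i v_i^*v_i$ were nonzero then $q\D r\neq0$, and a polar decomposition would enlarge the family. So $r=0$, and we may take $\theta(x)=\sum_i v_i^*xv_i+(1-z)x(1-z)$.
\end{proof}

The next lemma replaces the minimization in Theorem \ref{main}.

\begin{lemma}\label{fix}
Suppose that $\E$ is faithful. Then every nonempty weak* compact convex set $K\subset\M$ which is invariant under all inner maps meets $\N$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $K$ is minimal among such sets. It suffices to show that $K$ is a single point, for that point then commutes with the unitaries of $\D$. Fix $E\in\E$ and put $Q(x)=E(x^*x)$. Then $Q(\theta(x))\le\theta(Q(x))$ for inner $\theta$, and for $0\le\lambda\le1$ we have
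\begin{equation}\label{par}
\lambda Q(x)+(1-\lambda)Q(y)-Q(\lambda x+(1-\lambda)y)=\lambda(1-\lambda)Q(x-y)\ge0 .
\end{equation}

Fix $x\in K$ and $t\ge0$. Let $q$ be the spectral projection $\chi_{[0,t]}(Q(x))$, and take $z$ and $\theta$ from Lemma \ref{spread}. The set
$$K_0=\{y\in K: zQ(y)\le t1\}$$
is convex and invariant under inner maps by the two properties of $Q$ just noted. It is weak* closed because $y\mapsto\mu(zQ(y))$ is lower semicontinuous for each normal state $\mu$ on $\D$. It contains $\theta(x)$, because
$$zQ(\theta(x))\le z\theta(Q(x))=\theta(qQ(x)q)\le t1 .$$
So $K_0=K$. As $z$ is central in $\D$, this says that
$$\chi_{[0,t]}(Q(x))\le z\le\chi_{[0,t]}(Q(y)),\qquad y\in K .$$
Since $x$, $y$ and $t$ were arbitrary, $Q$ is constant on $K$. By \eqref{par}, $Q(x-y)=0$ for all $x,y\in K$. This holds for every $E\in\E$, so $x=y$.
\end{proof}

\begin{remark}
For $\sigma$-finite inclusions with a faithful normal conditional expectation, Lemma \ref{fix} is known. It follows from Marrakchi's weak relative Dixmier theorem \cite{Mar}, and it amounts to the inner UCP-Dixmier property in Zhou's proof of that theorem \cite{Zhou}. The proof above uses neither. Averaging with families $(v_i)$ as above appears in the work of Christensen and Sinclair \cite{CS}, and passing to a minimal invariant convex set is a familiar device in fixed point theory \cite{Kirk}. The second step of the next proof is in the spirit of Combes and Delaroche's correspondence between expectations onto $\D$ and their restrictions to $\N$ \cite{CD}.
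\end{remark}

\begin{theorem}\label{gen}
For a unital inclusion $\D\subset\M$ of von Neumann algebras, the following are equivalent:
\begin{itemize}
\item[(1)] $\E$ is faithful.
\item[(2)] For every weak* closed algebra $\A$ with $\D\subset\A\subset\M$, every weak* continuous $\D$-character on $\A$ extends to a normal conditional expectation $\M\to\D$.
\end{itemize}
In particular {\rm (2)} holds if there is a faithful normal conditional expectation of $\M$ onto $\D$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) \ Until Step 4 we assume that some normal state $\varphi$ on $\D$ is faithful on $\Z$.

\smallskip
\emph{Step 1: the functional.} Let $\M$ act on the direct sum of the GNS spaces $H_E$ of the functionals $\varphi\circ E$, for $E\in\E$, with cyclic vectors $\Omega_E$. Put $L=\bigoplus_E[\N\Omega_E]$. If $n\in\N$ and $n\Omega_E=0$, then $E(n^*n)=0$, since this element lies in $\Z_+$. So $\N$ acts faithfully on $L$ by (1). Take $\zeta\in L^{(\infty)}$ from Lemma \ref{KS}, and put $\psi(x)=\langle x\zeta,\zeta\rangle$ for $x\in\M$.

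Approximate $\zeta$ by vectors having finitely many nonzero components, each of the form $n\Omega_E$. This shows that $\psi$ is a norm limit of functionals $\varphi\circ E_k$, where each $E_k$ is a finite sum of maps $E(n^*\cdot n)$ with $E\in\E$ and $n\in\N$. Note that $E_k\in\E$.

\smallskip
\emph{Step 2: the expectation.} For $x\in\M$ let $\gamma(x)$ be the compression of $x$ to $[\D\zeta]$. Then $\gamma$ is positive, unital and normal, and $\gamma(cxd)=\gamma(c)\gamma(x)\gamma(d)$ for $c,d\in\D$. The representation $\gamma|_{\D}$ is faithful, since no nonzero projection of $\Z$ annihilates $\zeta$.

We claim that $\gamma(\M)=\gamma(\D)$. Let $0\le x\le1$ in $\M$, and put $g_k=E_k(1)\in\Z$. Since $0\le E_k(x)\le g_k$, the elements $(g_k+\epsilon)^{-1}E_k(x)$ are contractions in $\D$. Any weak* cluster point $y_k$ of these as $\epsilon\searrow0$ satisfies $E_k(x)=g_ky_k=E_k(y_k)$. Hence
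$$(\varphi\circ E_k)(c(x-y_k)d)=0,\qquad c,d\in\D .$$
Let $y\in\D$ be a weak* cluster point of $(y_k)$. Since $\varphi\circ E_k\to\psi$ in norm, we get $\psi(c(x-y)d)=0$ for all $c,d\in\D$. That is, $\gamma(x)=\gamma(y)$, as claimed.

Therefore $\Psi=(\gamma|_{\D})^{-1}\circ\gamma$ is a normal conditional expectation, and $\psi\circ\Psi=\psi$.

\smallskip
\emph{Step 3: $\Psi$ annihilates $J$.} If $j\in J\cap\N$, then $c=\Psi(j)$ lies in $\Z$ and $\psi(c^*c)=\psi(c^*j)=0$. So $\Psi(J\cap\N)=0$.

Suppose that $\Psi(J)\ne0$. Being a two-sided ideal of $\D$, it contains a nonzero positive element, and hence a nonzero spectral projection $q$ of that element. Write $q=\Psi(j)$ with $j\in J$, and take $z$ and $\theta$ from Lemma \ref{spread}. The set
$$K=\{x\in J:\|x\|\le\|j\|,\ \Psi(x)=z\}$$
contains $\theta(j)$, and it is weak* compact, convex and invariant under inner maps. By Lemma \ref{fix} it meets $\N$. Since $z\neq0$, this contradicts $\Psi(J\cap\N)=0$. So $\Psi$ extends $\Phi$.

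\smallskip
\emph{Step 4: general $\Z$.} By Zorn's lemma $1=\sum_\alpha z_\alpha$, where each $z_\alpha\in\Z$ is the support of the restriction to $\Z$ of a normal state on $\D$. The corners $\D z_\alpha\subset z_\alpha\A z_\alpha\subset z_\alpha\M z_\alpha$ inherit (1). By Steps 1--3, the restriction of $\Phi$ to $z_\alpha\A z_\alpha$ extends to a normal conditional expectation $\Psi_\alpha:z_\alpha\M z_\alpha\to\D z_\alpha$. Then $\Psi(x)=\sum_\alpha\Psi_\alpha(z_\alpha xz_\alpha)$ is a normal conditional expectation onto $\D$, and $\Psi(a)=\sum_\alpha z_\alpha\Phi(a)=\Phi(a)$ for $a\in\A$.

\smallskip
(2) $\Rightarrow$ (1) \ The set $\{x\in\M:E(x^*x)=0\text{ for all }E\in\E\}$ is a weak* closed left ideal, so it equals $\M f$ for a projection $f$. It is also a right $\D$-module, so $fd=fdf$ for $d\in\D$, whence $f\in\N$. The kernel of $d\mapsto df$ is $\D(1-z)$ for a projection $z\in\Z$ with $z\ge f$.

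Put $e=f+1-z$. This is a projection in $\N$, and $d\mapsto de$ is injective on $\D$. On the von Neumann algebra $\A=\D e\oplus\D(1-e)$, the formula $\Phi(a)e=ae$ therefore defines a normal $*$-homomorphism onto $\D$ which is a $\D$-character. Since $f=ze$, we have $\Phi(f)=z$. By (2), $\Phi$ extends to a member of $\E$, and this must annihilate $f$. So $z=0$, and hence $f=0$.
\end{proof}

\begin{corollary}\label{cor}
A weak* continuous $\D$-character $\Phi$ extends to a normal conditional expectation $\Psi:\M\to\D$ in each of the following cases:
\begin{itemize}
\item[(a)] $\M$ has a faithful normal semifinite weight which is semifinite on $\D$, and whose modular group leaves $\D$ invariant;
\item[(b)] $\M$ is commutative;
\item[(c)] $\D$ is atomic.
\end{itemize}
If $\sigma$ is a faithful normal semifinite weight on $\D$, then $\rho=\sigma\circ\Psi$ is a normal semifinite weight extending $\sigma\circ\Phi$, and $\Psi$ is the only $\rho$-preserving conditional expectation onto $\D$.
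\end{corollary}

\begin{proof}
We check that $\E$ is faithful. Under (a), Takesaki's theorem \cite[Theorem IX.4.2]{Tak} gives a normal conditional expectation onto $\D$ which preserves the weight, and so is faithful. Under (b), let $\mu$ be a normal state on $\M$ and let $s$ be the support of $\mu|_{\D}$. Lemma \ref{CE}, applied to $\D s\subset\M s$ and composed with $x\mapsto xs$, gives $E\in\E$ with $\mu\circ E=\mu$. Under (c), for a minimal projection $z$ of $\Z$ we have $z\M z\cong\D z\,\overline{\otimes}\,\N z$, because $\D z$ is a type I factor. The maps $x\mapsto(\mathrm{id}\otimes\mu)(zxz)$, for such $z$ and normal states $\mu$ on $\N z$, form a faithful subfamily of $\E$.

The weight $\rho$ is normal, extends $\sigma\circ\Phi$, and is preserved by $\Psi$. The left ideal $\{x\in\M:\rho(x^*x)<\infty\}$ contains $\mathfrak n=\{d\in\D:\sigma(d^*d)<\infty\}$. So its weak* closure contains $1$, and $\rho$ is semifinite. If $\Psi'$ is any $\rho$-preserving conditional expectation, then
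$$\sigma(d^*\Psi'(x)d)=\rho(d^*xd),\qquad x\in\M_+,\ d\in\mathfrak n .$$
This determines the quadratic form of $\Psi'(x)$ on a dense subspace of the GNS space of $\sigma$. Hence $\Psi'=\Psi$.
\end{proof}

\begin{remark}
1)\ Case (a) contains Theorems 7.1, 7.2 and 7.3 of \cite{BL}. The first of these assumes a partition of unity by central projections of $\D$ of finite weight. The other two assume modular invariance of $\A$ and $\Phi$, and a weight which is finite or strictly semifinite on $\D$. None of these assumptions is needed, and the extension is normal. Takesaki's theorem serves only to translate hypothesis (a) into the existence of an expectation. Cases (b) and (c) recover the existence assertions of \cite[Corollary 5.4]{BL} and \cite[Theorem 2.4]{BFZ}.

\smallskip
2)\ A normal conditional expectation which is not faithful does not suffice. Embed $\D=L^\infty[0,1]$ diagonally in $\M=L^\infty[0,1]\oplus B(L^2[0,1])$. The first coordinate gives a normal conditional expectation onto $\D$. Let $x$ be a compact operator in the second summand, and let $p_{n,k}\in\D$ be the indicator functions of the dyadic intervals of length $2^{-n}$. Then $\sum_kp_{n,k}xp_{n,k}\to0$ in norm, so
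$$E(x)=E\Big(\sum_kp_{n,k}xp_{n,k}\Big)\longrightarrow0,\qquad E\in\E .$$
By normality every $E\in\E$ vanishes on the second summand. Thus both conditions of Theorem \ref{gen} fail.
\end{remark}

\end{document}
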